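\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[The cubic and the quintic of eight points]
{The cubic and the quintic of eight points: determinants, a heptagon, duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Gr}{Gr}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\SS{\mathfrak{S}}
\def\kk{\mathbf{k}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\cq{/\!/}
\def\cC{\mathcal{C}}
\def\cQ{\mathcal{Q}}
\def\cH{\mathcal{H}}
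\def\oh{\mathcal{O}}

\begin{document}

\begin{abstract}
Howard, Millson, Snowden and Vakil proved that the space $M_8$ of eight points on the line is the singular locus of a cubic in $\P^{13}$, that the dual hypersurface is a quintic, and that this quintic is singular exactly along the Gale quotient $N'_8$ of the space of eight points in $\P^3$. The dual map contracts the secant variety of $M_8$ onto $N'_8$.

We give a short proof that can be checked by hand. It needs no computer, no character calculation for $\SS_8$, and no classification of Lie algebras. The degree of the secant variety is read off from seven points of $M_8$, and the quintic is obtained as a quotient of two $5\times5$ determinants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the GIT quotients
\[
M_8=(\P^1)^8\cq\SL(2)\qquad\text{and}\qquad N_8=(\P^3)^8\cq\SL(4),
\]
taken with equal weights, and their graded rings of invariants $R_\bullet(M_8)$ and $R_\bullet(N_8)$. As in \cite{HMSV}, let $R_\bullet(N'_8)$ be the subring of $R_\bullet(N_8)$ generated by $R_1(N_8)$, and put $N'_8=\Proj R_\bullet(N'_8)$. The varieties $M_8$ and $N'_8$ lie in dual projective spaces of dimension $13$. Our purpose is to give a simpler proof of the following result.

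\begin{theorem}[Howard, Millson, Snowden, Vakil \cite{HMSV}]\label{t:main}
Work over a field of characteristic $0$.
\begin{enumerate}
\item[(a)] Up to scalar, $\Sym^3R_1(M_8)$ contains exactly one non-zero $\SS_8$-skew cubic $\cC$. Its $14$ partial derivatives have no linear syzygies and generate the ideal of $M_8$. In particular $\Sing\cC=M_8$.
\item[(b)] The secant variety $\Sec(M_8)$ has dimension $11$ and degree $21$. It is cut out on $\cC$ by a septic whose square is the Hessian, up to scalar, and it is the only divisor contracted by the dual map of $\cC$. It maps dominantly to $N'_8$: the secant through general $p,q\in M_8$ goes to the image of the point of $N_8$ given by the eight points $(p_i,q_i)\in\P^1\times\P^1\subset\P^3$.
\item[(c)] The projective dual of $\cC$ is a skew quintic $\cQ$, the only skew quintic containing $N'_8$. Its partial derivatives are a basis of the quartic relations of $N'_8$, and there are no relations of lower degree.
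\item[(d)] The singular locus of $\cQ$ is $N'_8$.
\end{enumerate}
\end{theorem}

We also reprove the identification of $N'_8$ with the Gale quotient, and obtain (d) at the level of ideals.

\begin{theorem}\label{t:gale}
The ring $R_\bullet(N'_8)$ is the ring of Gale invariants in $R_\bullet(N_8)$. The partial derivatives of $\cQ$ generate the ideal of $N'_8$.
\end{theorem}

\subsection{Main constructions}
The argument has three parts.
\begin{enumerate}
\item[(A)] In \S\ref{s:cubic} we prove (a). A linear syzygy is an endomorphism, and the Pl\"ucker relation shows that the $35$ singular points of $M_8$ are eigenvectors of it. It is then a scalar, hence zero. This replaces the classification of $\SS_8$-stable subalgebras of $\mathfrak{sl}(14)$ in \cite[\S\S4--6]{HMSV}.

\item[(B)] In \S\ref{s:duality} we prove (b)--(d). The proof in \cite[\S3]{HMSV} has two numerical inputs: a computer factorization of a plane section of the Hessian divisor, and multiplicities of $\SS_8$-representations in $\Sym^4R_1(N_8)$ and $R_4(N_8)$. In place of the first, we find a $\P^6\subset\cC$ on which the dual map is given by the edge monomials of a heptagon. It meets $\Sec(M_8)$ in the seven coordinate hyperplanes. In place of the second, we write down a symmetric $5\times5$ matrix $\Delta$ of quadrics having rank at most $2$ on $N'_8$. Then $\det\Delta$ vanishes on the dual of $\cC$, because $2\cdot10<3\cdot7$. It has another factor of degree $5$, and what remains is $\cQ$.

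\item[(C)] In \S\ref{s:gale} we deduce Theorem~\ref{t:gale} from Gorenstein symmetry and a table of fourteen small integers. This replaces the Hilbert basis and Gr\"obner basis computations of \cite[\S8]{HMSV}. Theorem~\ref{t:main} does not depend on this section.
\end{enumerate}

\subsection{Relation to earlier work}
No result of \cite{HMSV} is assumed, but several of its ideas are kept. These are the contraction of secants and its description by the Segre map, the use of factoriality and of division by the septic, the lower bound on $\deg\cQ$, and the passage from syzygies to generators by Gorenstein symmetry. The construction of $\cC$ from the volume form on $(\kk^2)^{\otimes3}$ is from the same authors' preprint \cite[Prop.~3.1]{HMSV08}. They credit Dolgachev with predicting the cubic, and Reid with the inclusion $\Sec(M_8)\subset\cC$. The equations of $M_8$ had been found by computer by Koike, by Maclagan, and by Freitag and Salvati Manni \cite{FS}.

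The form $\Delta$ is, up to sign, a Rayleigh difference. That Rayleigh differences of determinantal polynomials factor is Dodgson's identity, which is exploited in \cite{KPV} and \cite[Thm.~3.1]{AV}. The extra quintic factor is the Gram determinant familiar from the kinematics of six massless particles. The heptagon was suggested by the quadro-quartic Cremona transformation of $\P^6$ of Semple and Tyrrell \cite{ST}. The edge monomials of an odd cycle are a standard example of a Cremona map \cite{SV}.

\subsection{Notation}
All our constructions are defined over $\mathbb Q$ and commute with field extension, so we take the ground field $\kk$ to be algebraically closed of characteristic $0$. We write $\P W$ for the space of lines in $W$, and $\widehat X$ for the affine cone over $X$. A hypersurface and its equation get the same name. The bracket $[ij]$ is the determinant of $p_i,p_j\in\kk^2$, and $[I]$ is the determinant of four vectors $u_i\in\kk^4$, $i\in I$. A \emph{matching} is a product of brackets $[ij]$ in which every index occurs once.

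\section{Preliminaries on invariants}\label{s:prelim}

\subsection{Standard facts}\label{ss:facts}
Let $V=R_1(M_8)$, the space of multilinear $\SL(2)$-invariants of $p_1,\dots,p_8\in\kk^2$. We use the following; see \cite{DO} for the classical invariant theory.
\begin{enumerate}
\item[(F1)] The space $V$ is spanned by matchings and is an irreducible $\SS_8$-module of dimension $14$. It generates $R_\bullet(M_8)$ (Kempe). The Hilbert series is
\[
(1+8z+22z^2+8z^3+z^4)/(1-z)^6=1+14z+91z^2+364z^3+\cdots
\]
\cite[\S5.4.2.3]{Howe}. The fivefold $M_8\subset\P V^*$ is smooth away from the $35$ configurations made of two quadruple points.

\item[(F2)] For six points on the line, $R_2(M_6)=\Sym^2R_1(M_6)$, since the only relation is the Segre cubic. A basis of $R_1(M_6)$ is
\begin{gather*}
X_1=[12][34][56],\qquad X_2=[16][23][45],\\
Y_1=[14][23][56],\qquad Y_2=[16][25][34],\qquad Y_3=[12][36][45].
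\end{gather*}

\item[(F3)] The products $[I][I^c]$ span $R_1(N_8)$. They have no common zero on $N_8$, because a semistable octuple in $\P^3$ is a union of two bases (Edmonds; see \cite[Lemma~8.11]{EP}). Thus $N_8\to N'_8$ is finite and $\dim N'_8=9$.

\item[(F4)] The rings $R_\bullet(M_8)$ and $R_\bullet(N_8)$ are normal and Cohen--Macaulay (Hochster--Roberts). The first is Gorenstein, because the numerator in (F1) is palindromic (Stanley). See \cite[6.5.1, 4.4.6]{BH}.

\item[(F5)] A graded hypersurface ring that is regular in codimension $3$ is a unique factorization domain \cite[XI, 3.14]{SGA2}.
\end{enumerate}

\subsection{The $35$ special points}
For $p\in(\kk^2)^8$, let $\hat p\in V^*$ be evaluation at $p$. These vectors are dense in $\widehat M_8$. For a $4$-subset $I$, let $e_I$ be the vector $\hat p$ with $p_i=(0,1)$ for $i\in I$ and $p_i=(1,0)$ otherwise. Then $e_I=e_{I^c}$, and these are the $35$ points in (F1). If we substitute $p_i=(1,t_i)$, an element $f\in V$ becomes a quartic form in the $t_i$, and $e_I(f)$ is the coefficient of $\prod_{i\in I}t_i$. Hence the $e_I$ span $V^*$.

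\begin{lemma}\label{l:five}
Let $S$ be a $3$-subset. The five vectors $e_{S\cup j}$, $j\notin S$, span a linear subspace of $\widehat M_8$. Their sum is zero, and this is the only linear relation among them.
\end{lemma}

\begin{proof}
Take $p_i=(0,1)$ for $i\in S$ and $p_j=(1,t_j)$ for $j\notin S$. Then $\hat p=\sum t_je_{S\cup j}$. All matchings vanish at $p$ if and only if the five $t_j$ are equal.
\end{proof}

\section{The cubic $\cC$ and the ideal of $M_8$}\label{s:cubic}

\subsection{The cubic is an $8\times8$ determinant}
For $p,q,r\in(\kk^2)^8$, put
\begin{equation}\label{e:C}
\cC(\hat p,\hat q,\hat r)=\det\,(p_i\otimes q_i\otimes r_i)_{i=1,\dots,8}.
\end{equation}
The right side is a multilinear invariant of each of $p$, $q$ and $r$, so this defines a non-zero trilinear form on $V^*$. It is symmetric, since exchanging two factors of $(\kk^2)^{\otimes3}$ has determinant $1$. It is skew under $\SS_8$. Conversely, a skew element of $V^{\otimes3}$ is an alternating $8$-linear form on $(\kk^2)^{\otimes3}$, hence a multiple of \eqref{e:C}. So $\cC(x)=\cC(x,x,x)$ is the unique skew cubic.

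The dual map is induced by
\[
D:V^*\to V,\qquad D(x)=\cC(x,x,\cdot).
\]
If $p=q$, the rows in \eqref{e:C} lie in a space of dimension $6$. Thus $D$ vanishes on $\widehat M_8$.

\begin{lemma}\label{l:pairs}
If $|I\cap J|\neq2$, then $\cC(e_I,e_J,\cdot)=0$. If $|I\cap J|=2$, then $\cC(e_I,e_J,\cdot)\in V$ is, up to sign, the matching with pairs $I\cap J$, $I\setminus J$, $J\setminus I$, $(I\cup J)^c$.
\end{lemma}

\begin{proof}
Here $p_i\otimes q_i$ is one of the four standard basis vectors, according to which of the four sets contains $i$. If some set has three elements, the corresponding rows of \eqref{e:C} are dependent. Otherwise the matrix splits into four $2\times2$ blocks.
\end{proof}

\subsection{Every linear syzygy is zero}
A linear syzygy among the partial derivatives of $\cC$ is an $A\in\End(V^*)$ such that $\cC(Ax,x,x)=0$ for all $x$.

\begin{proposition}\label{p:nosyz}
Such an $A$ is zero.
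\end{proposition}

\begin{proof}
Polarization gives
\[
\cC(Ax,y,z)+\cC(x,Ay,z)+\cC(x,y,Az)=0.
\]
Fix $I$, and choose $a\ne a'$ in $I$ and $b\neq b'$ outside $I$. Let $J$ be obtained from $I$ by replacing $a$ with $b$, and $J'$ by replacing $a'$ with $b'$. Take $(x,y,z)=(e_I,e_J,e_{J'})$. By Lemma~\ref{l:pairs} the last two terms vanish, so $Ae_I$ kills $\cC(e_J,e_{J'},\cdot)$. By the same lemma, these elements are, up to sign, all the matchings with exactly two pairs joining $I$ to $I^c$.

Modulo these matchings, the Pl\"ucker relation
\[
[aa'][bb']=[ab][a'b']-[ab'][a'b]
\]
shows that the matchings with no joining pair vanish, and that those with four joining pairs agree up to sign. So the matchings with two joining pairs span a subspace of codimension at most $1$. It is killed by $e_I\neq0$, and therefore $Ae_I=\lambda_Ie_I$ for some scalar $\lambda_I$.

Applying $A$ to the relation of Lemma~\ref{l:five} shows that $\lambda_{S\cup j}$ does not depend on $j$. Hence all the $\lambda_I$ are equal and $A$ is a scalar $\lambda$. Then $\lambda\cC=0$, so $\lambda=0$.
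\end{proof}

\begin{corollary}\label{c:ideal}
The partial derivatives of $\cC$ generate the ideal of $M_8$.
\end{corollary}

\begin{proof}
By (F1), the ideal has dimension $105-91=14$ in degree $2$ and $560-364=14^2$ in degree $3$. By Proposition~\ref{p:nosyz}, the partial derivatives generate it in these degrees. Let $F_\bullet$ be the minimal free resolution of $R_\bullet(M_8)$ over $\Sym V$. The generators of $F_2$ have degree at least $4$, so those of $F_7$ have degree at least $9$. The ring is Gorenstein of codimension $8$, and the numerator of its Hilbert series has degree $4$. So $F_1\cong F_7^*(-12)$, which is generated in degrees at most $3$.
\end{proof}

This proves Theorem~\ref{t:main}(a).

\section{The duality between $\cC$ and the quintic $\cQ$}\label{s:duality}

\subsection{The dual map sends $\Sec(M_8)$ onto $N'_8$}
For $u\in(\kk^4)^8$, define $\nu(u)\in V$ by
\[
\nu(u)(p)=\det\,(u_i\otimes p_i)_{i=1,\dots,8}.
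\]
Laplace expansion gives $e_I(\nu(u))=\pm[I][I^c]$. By (F1) and (F3), pullback by $\nu$ is an isomorphism $V^*\otimes\sgn\cong R_1(N_8)$. We use it to regard $N'_8$ as a subvariety of $\P V$, so that $\widehat N'_8$ is the closure of the image of $\nu$. Because of the twist, a skew quintic in $\Sym^5R_1(N_8)$ is the same as an $\SS_8$-invariant quintic function on $V$.

Since $D$ vanishes on $\widehat M_8$, formula \eqref{e:C} gives
\begin{equation}\label{e:secant}
\cC(\lambda\hat p+\mu\hat q)=0,\qquad
D(\lambda\hat p+\mu\hat q)=2\lambda\mu\,\nu(p_1\otimes q_1,\dots,p_8\otimes q_8).
\end{equation}
So $\Sec(M_8)\subset\cC$, and secants are contracted as described in Theorem~\ref{t:main}(b).

\begin{proposition}\label{p:sec}
The map $D$ sends $\Sec(M_8)$ dominantly to $N'_8$, and $\Sec(M_8)$ has dimension $11$.
\end{proposition}

\begin{proof}
Eight general points of $\P^3$ lie on a smooth quadric, so in suitable coordinates they have the form $p_i\otimes q_i$. A change of coordinates only rescales $\nu(u)$. This proves dominance.

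The dimension is at most $11$. If it were smaller, a general $x\in\Sec(M_8)$ would lie on the secants of infinitely many pairs of points. A line through $x$ meets $M_8$ at most twice, as $M_8$ is cut out by quadrics. So there would be infinitely many secants through $x$, all in one fiber of $D$. This would give $\dim\Sec(M_8)\geq\dim N'_8+2=11$, a contradiction.
\end{proof}

By Corollary~\ref{c:ideal} and (F5), the ring $O=\Sym V/(\cC)$ is a unique factorization domain. So the ideal of $\Sec(M_8)$ in $O$ is generated by a homogeneous prime element $s$. Diagonalizing over the discrete valuation ring $O_{(s)}$ gives the following rule.
\begin{equation}\label{e:corank}
\text{A square matrix over $O$ of corank $\geq c$ modulo $s$ has determinant in $(s^c)$.}
\end{equation}

Let $\cH(x)=\det\cC(x,\cdot,\cdot)$ be the Hessian, of degree $14$. The map $D$ sends the $12$-dimensional cone over $\Sec(M_8)$ to the $10$-dimensional cone $\widehat N'_8$. Its differential $2\cC(x,\cdot,\cdot)$ therefore has corank at least $2$ there, and $s^2$ divides $\cH$ in $O$.

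\subsection{A heptagon shows that $s$ is a septic}\label{ss:heptagon}

\begin{proposition}\label{p:septic}
We have $\deg s=7$, and $\cH$ is a non-zero scalar multiple of $s^2$ in $O$.
\end{proposition}

\begin{proof}
Label the eight points by $\Z/7\cup\{\infty\}$. For $i\in\Z/7$ put
\[
e_i=e_{\{\infty,\,i,\,i+1,\,i+2\}},\qquad e'_i=e_{\{\infty,\,i+2,\,i+3,\,i+5\}},
\]
and let $K$ be the span of the $e_i$. By Lemma~\ref{l:pairs}, $\cC(e_i,e_j,\cdot)=0$ unless $j=i\pm2$, and
\[
m_i:=2\,\cC(e_{i-2},e_i,\cdot)=\pm2\,[\infty,i]\,[i+1,i+2]\,[i+3,i+4]\,[i+5,i+6].
\]
The pairs $\{i-2,i\}$ are the edges of a heptagon. A heptagon contains no triangle, so the trilinear form $\cC$ vanishes on $K$. For $x=\sum x_ie_i$ we have
\begin{equation}\label{e:DK}
D(x)=\sum_i x_{i-2}x_i\,m_i .
\end{equation}

Next, $e'_j(m_i)=\pm2\delta_{ij}$. By rotation it suffices to take $j=0$. The set $\{\infty,2,3,5\}$ meets each pair of $m_0$ once. It contains the pair $\{\infty,i\}$ of $m_i$ for $i=2,3,5$, and the pair $\{2,3\}$ of $m_i$ for $i=1,4,6$. It follows that the Gram matrix of $\cC(x,\cdot,\cdot)$ on the vectors $e_i,e'_j$ is
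\[
\begin{pmatrix}0&B\\B^t&*\end{pmatrix},\qquad
B_{ij}=\pm\frac{\partial(x_{j-2}x_j)}{\partial x_i},
\]
with signs depending only on $j$. The incidence matrix of an odd cycle has determinant $\pm2$, so $\det B=\pm2x_0\cdots x_6$. Thus the fourteen vectors are a basis, and $\cH|_K\neq0$. Since $s^2$ divides $\cH$, we get $s|_K\neq0$ and $\deg s\leq7$.

Passing to complements, we see that $e_j$, $e_{j+1}$ and $e_{j+4}$ all have the form $e_{S\cup l}$ with $S=\{j+4,j+5,j+6\}$. By Lemma~\ref{l:five}, their span $\Pi_j$ lies in $\widehat M_8$. Hence $s$ vanishes on $\Pi_0+\Pi_2$, which is the hyperplane $x_5=0$ of $K$. By rotation, $x_0\cdots x_6$ divides $s|_K$. So $\deg s=7$.
\end{proof}

Thus $\deg\Sec(M_8)=21$. The map $D$ is \'etale where $\cH\neq0$, so it contracts no other divisor of $\cC$. This proves Theorem~\ref{t:main}(b). It also shows that the dual of $\cC$ is a hypersurface. Let $\cQ$ be its irreducible equation, and put $d=\deg\cQ$.

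\begin{corollary}\label{c:lower}
There is a non-zero $\sigma\in O$ of degree $2d-3$, divisible by $s$, such that $\nabla\cQ(D(x))=\sigma(x)\,x$ on $\widehat\cC$. In particular $d\geq5$.
\end{corollary}

\begin{proof}
By biduality, the formula holds with a non-zero rational function $\sigma$. The coordinates of $x$ have no common factor in $O$, so $\sigma\in O$. For general $p$ and $q$, the vectors $\hat p+\hat q$ and $2\hat p+\frac12\hat q$ are not proportional, and they have the same image under $D$ by \eqref{e:secant}. So $\sigma$ vanishes at both. Hence $s$ divides $\sigma$, and $2d-3\geq7$.
\end{proof}

\subsection{The dual equation is a quotient of two determinants}
We return to the labels $1,\dots,8$, and attach two symmetric matrices to $f\in V$.

First, regard $f$ as a bilinear form in $p_7$ and $p_8$. Its $2\times2$ matrix $(f_{ab})$ has entries multilinear in $p_1,\dots,p_6$. Put
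\[
\Delta_f=f_{11}f_{22}-f_{12}f_{21}\ \in\ R_2(M_6)=\Sym^2R_1(M_6).
\]
We view $\Delta_f$ as a quadratic form in the five variables of (F2). Its coefficients are quadratic in $f$, so its discriminant $\det\Delta$ is a form of degree $10$ on $V$.

Second, let $Z(f)$ be the symmetric $6\times6$ matrix with zero diagonal and off-diagonal entries $z_{ij}=e_{\{i,j,7,8\}}(f)$. Its rows sum to zero by Lemma~\ref{l:five}. Let $T(f)$ be its upper left $5\times5$ minor. Then $T(f)=0$ if and only if $Z(f)$ has rank at most $4$.

\begin{theorem}\label{t:formula}
Up to a non-zero scalar, $\det\Delta=T\cdot\cQ$. In particular $d=5$.
\end{theorem}

We need one lemma about each matrix.

\begin{lemma}\label{l:Delta}
The form $\Delta_f$ has rank at most $2$ if $f=\nu(u)$, and rank at most $4$ if $f=\nu(u)+[78]g$ with $g\in R_1(M_6)$. It has rank $5$ for some $f$.
\end{lemma}

\begin{proof}
Put $\omega(v,w)=\det(u_1\otimes p_1,\dots,u_6\otimes p_6,v,w)$. Let $v_1,v_2$ and $w_1,w_2$ be the tensor products of $u_7$ and of $u_8$ with the standard basis of $\kk^2$. For $f=\nu(u)$ we have $f_{ab}=\omega(v_a,w_b)$, and the three-term Pl\"ucker relation reads
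\[
\Delta_f=\omega(v_1,v_2)\,\omega(w_1,w_2).
\]
Both factors lie in $R_1(M_6)$, so the rank is at most $2$. Adding $[78]g$ to $f$ adds $g\,(g+f_{12}-f_{21})$ to $\Delta_f$, and this is again a product of two elements of $R_1(M_6)$.

For the last claim, take
\[
f=[71][84]\,c_1+[73][86]\,c_2+[75][82]\,c_3,
\]
where $c_1=[23][56]$, $c_2=[12][45]$ and $c_3=[16][34]$. By Cauchy--Binet, $\Delta_f$ is the sum of the three left sides below, and we apply one Pl\"ucker relation to each:
\begin{align*}
c_1c_2\,[13][46]&=c_1c_2\,([14][36]-[16][34])=Y_1Y_3-X_1X_2,\\
c_1c_3\,[15][42]&=c_1c_3\,([12][45]-[14][25])=X_1X_2-Y_1Y_2,\\
c_2c_3\,[35][62]&=c_2c_3\,([23][56]-[25][36])=X_1X_2-Y_2Y_3.
\end{align*}
The sum $X_1X_2+Y_1Y_3-Y_1Y_2-Y_2Y_3$ has rank $5$.
\end{proof}

\begin{lemma}\label{l:T}
We have $T(f)=0$ if and only if $f=\nu(u)+[78]g$ for some $u\in(\kk^4)^8$ and $g\in R_1(M_6)$.
\end{lemma}

\begin{proof}
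The condition $Z(f)=0$ says that $f$ vanishes when $p_7=p_8=(0,1)$. By invariance, this means that $f$ vanishes whenever $p_7=p_8$. So $\ker Z=[78]R_1(M_6)$. It remains to show that the matrices $Z(\nu(u))$ are exactly the symmetric matrices with zero diagonal, zero row sums and rank at most $4$.

The latter are the Gram matrices of six isotropic vectors with sum zero in a non-degenerate quadratic space of dimension $4$. (Given the matrix, choose vectors spanning a non-degenerate subspace; the row sums then force their sum to vanish.) Taking this space to be $\kk^2\otimes\kk^2$, we obtain the matrices
\begin{equation}\label{e:gram}
z_{ij}=\det(a_i,a_j)\det(b_i,b_j),\qquad a_i,b_i\in\kk^2,\quad\sum_{i=1}^6a_i\otimes b_i=0.
\end{equation}

Up to a common sign, the entry of $Z(\nu(u))$ in position $i<j$ is $(-1)^{i+j}[I][I^c]$, where $I=\{i,j,7,8\}$. The matrix is zero unless $u_7,u_8$ are independent and $u_1,\dots,u_6$ span $\kk^4$. In that case, let $a_i$ be the image of $u_i$ in $\kk^4/\langle u_7,u_8\rangle\cong\kk^2$. Let the $b_i$ be the columns of a $2\times6$ matrix whose rows span the linear relations among $u_1,\dots,u_6$. Then $\sum a_i\otimes b_i=0$. Up to non-zero factors independent of $i$ and $j$, we have $[I]=\det(a_i,a_j)$ and $(-1)^{i+j}[I^c]=\det(b_i,b_j)$. So $Z(\nu(u))$ has the form \eqref{e:gram}.

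Conversely, take a non-zero matrix \eqref{e:gram}. The $2\times6$ matrices $a$ and $b$ have rank $2$. Let $u_1,\dots,u_6$ be the images of the standard basis in the quotient of $\kk^6$ by the row space of $b$. The map $a:\kk^6\to\kk^2$ factors through this quotient; let $u_7,u_8$ be a basis of the kernel of the induced map. After rescaling $u_7$, the matrix $Z(\nu(u))$ is the given one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
By \eqref{e:secant} and Lemma~\ref{l:Delta}, the matrix $\Delta_{D(x)}$ has rank at most $2$ modulo $s$. By \eqref{e:corank}, its determinant is divisible by $s^3$. The determinant has degree $20$ and $s^3$ has degree $21$, so the determinant is zero in $O$. Thus $\cQ$ divides $\det\Delta$.

By the two lemmas, $\det\Delta$ is non-zero and vanishes wherever $T$ does. So $T\neq0$. By Lemma~\ref{l:T}, the zero set of $T$ is irreducible, and it is not a hyperplane since it contains $N'_8$. As $5$ is prime, $T$ is irreducible. Hence $T$ divides $\det\Delta$.

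Finally, $T$ is constant in the directions $[78]g$. No non-zero direction has this property for $\cQ$, by Corollary~\ref{c:lower}. So $T$ and $\cQ$ are not proportional, and $T\cQ$ divides $\det\Delta$. This gives $d\leq5$, and Corollary~\ref{c:lower} gives equality.
\end{proof}

Now $\sigma$ has degree $7$. After rescaling $s$, we have
\begin{equation}\label{e:inverse}
\nabla\cQ(D(x))=s(x)\,x\qquad\text{for }x\in\widehat\cC.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
The group $\SS_8$ preserves the dual variety, so it acts on the function $\cQ$ by a character. The transposition $(78)$ does not change $\Delta_f$ or $Z(f)$. So $\cQ$ is an invariant function on $V$, that is, a skew quintic in $\Sym^5R_1(N_8)$.

Let $G$ be a form of degree $r$ vanishing on $N'_8$. Then $s$ divides $G\circ D$ in $O$, and the quotient has degree $2r-7$. The quotient is zero only if $\cQ$ divides $G$. So there are no relations of degree $r\leq3$, and the quartic relations inject into the linear forms. By \eqref{e:inverse}, the partial derivatives of $\cQ$ are quartic relations, and they map to a basis of the linear forms.

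Now let $G$ be an invariant quintic vanishing on $N'_8$. For $\pi\in\SS_8$ we have $D(\pi x)=\sgn(\pi)\,\pi D(x)$. So $G\circ D$ is skew, while $s$ is invariant by \eqref{e:inverse}. The quotient is a skew cubic in $O$, and it is zero by the uniqueness of $\cC$. Hence $G$ is a multiple of $\cQ$.
\end{proof}

\subsection{The quintic is singular only along $N'_8$}\label{ss:sing}
Formula \eqref{e:inverse} settles this question for the hyperplanes tangent at smooth points of $\cC$. We must also treat their limits along $M_8$, and for this we use the heptagon again.

Let $L\subset V$ be the span of $m_0,\dots,m_6$. By \eqref{e:DK}, $D$ maps $K$ dominantly to $L$, by the formulas $y_i=x_{i-2}x_i$. Since $s|_K$ is a multiple of $x_0\cdots x_6$, formula \eqref{e:inverse} gives, up to a non-zero constant,
\begin{equation}\label{e:QL}
\nabla\cQ\Big(\sum_i y_im_i\Big)=\sum_i y_i\,y_{i+2}\,y_{i+3}\,y_{i+6}\;e_i .
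\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(d)]
Let $\Gamma\subset\cC\times\cQ$ be the closure of the graph of the dual map. It is irreducible of dimension $12$. At every $(x,y)\in\Gamma$, the vector $\nabla\cQ(y)$ is a multiple of $x$. So the preimage $E\subset\Gamma$ of $\Sing\cQ$ is the zero set of a section of a line bundle, and it has pure dimension $11$. By \eqref{e:inverse}, the only component of $E$ not lying over $M_8$ is the strict transform of $\Sec(M_8)$, which maps onto $N'_8$. We show that no component lies over $M_8$.

Let $M^\circ$ be $M_8$ with the $35$ points $e_I$ removed. By Corollary~\ref{c:ideal}, $\Gamma$ is the blow-up of $\cC$ along $M_8$. By the same corollary, the kernel of $\cC(x,\cdot,\cdot)$ at $x\in M^\circ$ is the tangent space to $\widehat M_8$, so this form is non-degenerate on the normal space. The part of $\Gamma$ over $M^\circ$ is therefore a bundle of smooth $6$-dimensional quadrics, irreducible of dimension $11$. It is not contained in $E$. Indeed, if $y_1=0$ and the other $y_i$ are general, then \eqref{e:QL} is a general vector of $\Pi_3=\langle e_3,e_4,e_0\rangle\subset\widehat M_8$.

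Any remaining component of $E$ lies over one of the $35$ points, which by symmetry we take to be $e_0$. It is then an $11$-dimensional subvariety of $\Sing\cQ$ inside the hyperplane $e_0^\perp\cong\P^{12}$. This hyperplane contains $\P L$, because $\cC$ vanishes on $K$. So $\Sing\cQ$ contains a divisor of $\P L$. This is impossible, since the seven monomials in \eqref{e:QL} have no common factor.
\end{proof}

The proof of Theorem~\ref{t:main} is complete.

\section{The Gale invariants are generated in degree one}\label{s:gale}

Write $R=R_\bullet(N_8)$. The space $R_k$ is the part of torus weight $(k,\dots,k)$ in $H^0(\Gr(4,8),\oh(2k))$. Gale duality is the involution $\gamma:[I]\mapsto\sgn(I,I^c)\,[I^c]$, induced by $W\mapsto W^\perp$ on $\Gr(4,8)$. It fixes $R_1$ pointwise. Let $R^+$ be its ring of invariants.

\begin{lemma}\label{l:hilbert}
The ring $R$ is Gorenstein, with Hilbert series
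\[
(1+4z+31z^2+40z^3+31z^4+4z^5+z^6)/(1-z)^{10}.
\]
\end{lemma}

\begin{proof}
Let $U\subset(\P^3)^8$ be the open set where at most one bracket vanishes. Its complement has codimension $2$. Its points are stable and contain a projective frame, so $U$ is a principal $\PGL(4)$-bundle over a smooth open set $U'\subset N_8$. By (F3), $\oh(1)$ is an ample line bundle on $N_8$. By Hartogs' theorem, $H^0(U',\oh(k))=R_k$ for all $k$, and hence $N_8\setminus U'$ contains no divisor. The canonical bundle $\oh(-4,\dots,-4)$ of $U$ descends to that of $U'$. So the canonical module of $R$ is $\bigoplus_kH^0(U',\omega_{U'}(k))=R(-4)$. By (F4), $R$ is Gorenstein, and the numerator of its Hilbert series is palindromic of degree $6$.

It remains to find $\dim R_k$ for $k\leq3$. For integers $\lambda_1\geq\dots\geq\lambda_4$ with sum zero, let $n_\lambda$ be the dimension of the zero weight space in the $\GL(4)$-module of highest weight $\lambda$. By Young's rule, the corresponding $\SL(4)$-module occurs $n_\lambda$ times in $(\Sym^k\kk^4)^{\otimes4}$ if $\lambda_4\geq-k$, and does not occur otherwise. Taking invariants in the tensor square gives
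\[
\dim R_k=\sum_{\max|\lambda_i|\leq k}n_\lambda^2 .
\]
Branching to $\GL(3)$ gives $n_\lambda=\sum_\mu\big(1+\min(\mu_1-\mu_2,\mu_2-\mu_3)\big)$, where $\mu$ runs over the integer triples with sum zero and $\lambda_i\geq\mu_i\geq\lambda_{i+1}$. Here are the values. A star marks a weight that is counted twice, once for itself and once for its dual.
\[
\begin{array}{l|c||l|c}
\lambda&n_\lambda&\lambda&n_\lambda\\\hline
(0,0,0,0)&1&(3,0,0,-3)&10\\
(1,0,0,-1)&3&(3,1,-1,-3)&15\\
(1,1,-1,-1)&2&(3,2,-2,-3)&11\\
(2,0,0,-2)&6&(3,3,-3,-3)&4\\
(2,1,-1,-2)&7&(3,-1,-1,-1)^*&1\\
(2,2,-2,-2)&3&(3,0,-1,-2)^*&8\\
(2,0,-1,-1)^*&3&(3,1,-2,-2)^*&6
\end{array}
\]
Thus $\dim R_k=1,14,126,790$ for $k=0,1,2,3$, and the numerator begins with $1+4z+31z^2+40z^3$.
\end{proof}

\begin{lemma}\label{l:plus}
The Hilbert series of $R^+$ is
\[
(1+4z+10z^2+20z^3+21z^4)/(1-z)^{10}.
\]
\end{lemma}

\begin{proof}
By (F3) and (F4), ten general elements $\theta_i\in R_1$ form a regular sequence. The quotient $\bar R=R/(\theta)$ is Artinian Gorenstein with socle in degree $6$. Put $\tau(z)=\sum_i\operatorname{tr}(\gamma|\bar R_i)\,z^i=1+4z+\cdots$. The perfect pairings $\bar R_i\times\bar R_{6-i}\to\bar R_6$ show that $z^6\tau(1/z)=\pm\tau(z)$. Since $\gamma$ fixes the $\theta_i$,
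\[
\sum_k\operatorname{tr}(\gamma|R_k)\,z^k=\tau(z)/(1-z)^{10}.
\]

The other weight spaces of $H^0(\Gr(4,8),\oh(2k))$ are exchanged in pairs by $\gamma$, so $\operatorname{tr}(\gamma|R_k)$ equals the trace on this whole space. The fixed locus of $\gamma$ on $\Gr(4,8)$ consists of the isotropic subspaces and has dimension $6$. By the holomorphic Lefschetz formula \cite{AS} and the vanishing of higher cohomology, the trace is a polynomial in $k$ of degree at most $6$. Hence $(1-z)^3$ divides $\tau$, and
\[
\tau(z)=(1-z)^3\big(1+7z\pm(7z^2+z^3)\big).
\]

The numerator for $R^+$ is the average of $\tau$ and the numerator for $R$. The minus sign would give $\dim R^+_2=98$. But $N'_8$ lies on no quadric, so $\dim R_2^+\geq105$. The plus sign gives the stated series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gale}]
By Lemma~\ref{l:plus}, the dimensions of $R^+$ in degrees $0$ to $5$ are
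\[
1,\quad14,\quad105,\quad560,\quad2380-14,\quad8568-196.
\]
Here $2380$ and $8568$ are the dimensions of $\Sym^4R_1$ and $\Sym^5R_1$. By Theorem~\ref{t:main}(c), the subring $R_\bullet(N'_8)$ has the same dimensions in degrees at most $4$. As a summand of $R$, the module $R^+$ is free over $\kk[\theta]$, and Lemma~\ref{l:plus} places its basis in degrees at most $4$. So $R^+=R_\bullet(N'_8)$.

Since $R^+/(\theta)$ vanishes in degree $5$, the ideal of $N'_8$ is generated in degrees at most $5$. Its part of degree $5$ has dimension $14^2$. It therefore suffices to show that the partial derivatives of $\cQ$ have no linear syzygy. Suppose that $A\in\End(V^*)$ satisfies $\langle A\nabla\cQ(y),y\rangle=0$ for all $y$. Put $y=D(x)$. By \eqref{e:inverse}, $\cC(Ax,x,x)$ is zero in $O$, so it equals $\lambda\,\cC(x)$ for a scalar $\lambda$. By Proposition~\ref{p:nosyz}, $A=\lambda$. Euler's formula then gives $5\lambda\cQ=0$, so $A=0$.
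\end{proof}

\begin{remark}
In \cite{HMSV}, the contraction of $\Sec(M_8)$ is said to factor through $N_8$. This should be read as a statement about secant lines, which is how it is proved there and stated in Theorem~\ref{t:main}(b). Indeed, Theorem~\ref{t:gale} lets us apply the blow-up description of \S\ref{ss:sing} to $\cQ$. It shows that the general fiber of $E\to N'_8$ is a smooth quadric surface. This fiber is irreducible, so the map from $\Sec(M_8)$ itself does not lift to the double cover $N_8$.
\end{remark}

\end{document}
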